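\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\rd}{{\rm d}}

\title[Contact manifolds with prescribed VMRT]{A gluing construction of contact manifolds with prescribed varieties of minimal rational tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an unbendable rational curve in a complex manifold $X$ whose small deformations are tangent to a contact structure $D \subset TX$. The directions at $x \in C$ of the deformations through $x$ form a Legendrian submanifold of $\BP D_x$, called the variety of minimal rational tangents (VMRT). Hwang proved that every germ of a Legendrian submanifold occurs in this way. We give a short and explicit proof. Writing the cone over the germ as the graph of the gradient of a function $F(q_1, \ldots, q_m)$, we take for $X$ an affine bundle over an open subset of $\BP^m$, with two charts glued by the gradient of $F/q_0$. Euler's identity gives the contact structure and Taylor's formula gives the curves.
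\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$. We call a smooth rational curve $C \subset X$ {\em unbendable} when
$$N_{C/X} \cong \sO(1)^{\oplus k} \oplus \sO^{\oplus (n-1-k)}$$
for some $0 \leq k \leq n-1$. Write $\sK^C$ for a sufficiently small open neighborhood of $[C]$ in the Douady space of $X$. Its members, the {\em small deformations} of $C$, are smooth rational curves, and every line bundle on $X$ has the same degree on them as on $C$. If all of them are tangent to a distribution $D \subset TX$, then $C$ is {\em subordinate} to $D$.

\begin{definition}\label{d.vmrt}
The {\em variety of minimal rational tangents} (VMRT) of an unbendable rational curve $C$ at $x \in C$ is
$$\sC^C_x := \{ [T_x C'] \in \BP T_x X \ : \ [C'] \in \sK^C, \ x \in C' \}.$$
Its germ at $[T_xC]$ does not depend on $\sK^C$.
\end{definition}

When $C$ is subordinate to $D$, Hwang and Mok showed that the tangent lines of $\sC^C_x \subset \BP D_x$ are isotropic for the Levi tensor of $D$ (Proposition 10 of \cite{HM98}). For a contact structure $D$, it follows that $\sC^C_x$ is Legendrian. Problem 6.3 of \cite{Hw12} asks whether isotropy is the only constraint on the VMRT. In the contact case, Hwang answered this as follows (Theorem 1.3 of \cite{Hw22}).

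\begin{theorem}\label{t.main}
Let $V$ be a symplectic vector space of dimension $2m$ and let $S \subset \BP V$ be a locally closed Legendrian submanifold. There exist a complex manifold $X$ with a contact structure $D$, an unbendable rational curve $C \subset X$ subordinate to $D$, a point $x \in C$, and a projective isomorphism $\BP D_x \to \BP V$ that maps $\sC^C_x$ onto an open subset of $S$.
\end{theorem}

Hwang and Manivel \cite{HwMa} had settled the case where $S$ is defined by a cubic form. The proof in \cite{Hw22} starts from the $(3m-1)$-dimensional space of lines in the Heisenberg group with directions in $S$. It constructs a distribution of corank 2 on this space and a $\BP^1$-bundle of covectors annihilating it. The symplectic geometry of distributions is used to show that the canonical 1-form on this bundle has a null foliation of constant rank, and $X$ is obtained as a local leaf space. The relation between lines on contact manifolds and distributions was developed further in \cite{HL}. Projective manifolds isotropic for a general vector-valued form, which we do not consider, are treated in \cite{Hw23} by partially compactifying metabelian groups.

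Our purpose is to prove Theorem \ref{t.main} by writing $X$ down. When $S$ is linear, one can take $X = \BP T^{\vee}\C^{m+1} = \BP^m \times \C^{m+1}$, with $C$ a line in $\BP^m \times \{0\}$. For general $S$, we reglue this product over a neighborhood of the line by a translation in $\C^{m+1}$. The projection to $\BP^m$ survives, and it determines both the normal bundle of $C$ and all its deformations. No distribution on a space of curves and no leaf space is needed. We also recover the more precise Theorem 4.9 of \cite{Hw22}, with the whole Heisenberg group embedded in $X$ (Theorem \ref{t.precise}).

We have not seen this proof in the literature, but its ingredients have precedents. The generating function $F$ of Lemma \ref{l.F} is the prepotential of special K\"ahler geometry (see \cite{Co}). Gluing by the gradient of a function is the way twistor spaces are built in \cite{HKLR}, and the function $F/q_0$ appears in the description of the c-map in \cite{RVV}. In that setting the curves of interest are twistor lines, whereas ours are tangent to the contact structure. The degree argument for tangency in Proposition \ref{p.line} is standard (e.g.\ Section 2.2 of \cite{Kw}). The idea that $X$ should partially complete the Heisenberg group comes from \cite{HwMa} and \cite{Hw22}. No result of these papers is used in the proofs.

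We recall the generating function in Section \ref{s.prelim}, construct $X$ in Section \ref{s.bundle}, and compute the VMRT in Section \ref{s.Heis}.

\section{Preliminaries on Legendrian submanifolds}\label{s.prelim}

We write $a \cdot b = \sum a_i b_i$, and $\nabla F$ for the vector of partial derivatives of a holomorphic function $F$.

\begin{definition}\label{d.Legendrian}
Let $(V, \omega)$ be a symplectic vector space of dimension $2m$. For a locally closed submanifold $S \subset \BP V$, let $S^+ \subset V \setminus \{0\}$ be the cone over it. Then $S$ is {\em Legendrian} if $\dim S = m-1$ and $\omega(u, T_u S^+) = 0$ for all $u \in S^+$.
\end{definition}

\begin{lemma}\label{l.F}
Let $S \subset \BP V$ be Legendrian and let $w \in S^+$. There are linear coordinates $(q,p) \in \C^m \times \C^m$ on $V$ with
$$\omega((q,p),(\tilde q,\tilde p)) = p \cdot \tilde q - q \cdot \tilde p,$$
a $\C^{\times}$-invariant open set $\Omega \subset \C^m \setminus \{0\}$, and a holomorphic function $F$ on $\Omega$, homogeneous of degree $2$, such that
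$$\{ (v, \nabla F(v)) : v \in \Omega \}$$
is an open neighborhood of $w$ in $S^+$.
\end{lemma}

\begin{proof}
The 1-form $\omega(u, \rd u)$ vanishes on $S^+$, and hence so does its exterior derivative. Thus $T_w S^+$ is Lagrangian, and we can choose coordinates as stated in which $T_w S^+ = \{p=0\}$. The projection $[q:p] \mapsto [q]$ is then biholomorphic from a neighborhood of $[w]$ in $S$ onto an open subset of $\BP^{m-1}$. So the cone over this neighborhood is the graph $p = f(q)$ of a holomorphic map $f: \Omega \to \C^m$, homogeneous of degree 1. The Legendrian condition reads $f \cdot \rd q = q \cdot \rd f$. Therefore $F := \frac{1}{2}\, q \cdot f$ satisfies $\rd F = f \cdot \rd q$.
\end{proof}

For the rest of the paper, we fix $w$, the coordinates, $\Omega$ and $F$ as in Lemma \ref{l.F}, and write $w = (e, \nabla F(e))$ with $e \in \Omega$.

\section{Contact geometry of an affine bundle}\label{s.bundle}

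\begin{definition}\label{d.X}
Let $Q = (q_0, q) \in \C \times \C^m$ be homogeneous coordinates on $\BP^m$. Consider the open subsets
$$B_0 := \{ q_0 \neq 0\}, \qquad B_1 := \{ q \in \Omega\}, \qquad B := B_0 \cup B_1 \subset \BP^m.$$
The function $G(Q) := F(q)/q_0$ is homogeneous of degree 1, so its gradient
$$\nabla G = \Big( -\frac{F(q)}{q_0^2}, \ \frac{\nabla F(q)}{q_0} \Big)$$
is a holomorphic map $B_0 \cap B_1 \to \C^{m+1}$. Take $X_0 := B_0 \times \C^{m+1}$ and $X_1 := B_1 \times \C^{m+1}$, with fiber coordinates $P = (p_0,p)$ and $P' = (p_0',p')$ respectively. Let $\pi: X \to B$ be the principal $\C^{m+1}$-bundle obtained by gluing them over $B_0 \cap B_1$ by
\begin{equation}\label{e.glue}
P = P' + \nabla G.
\end{equation}
Then $X$ is a complex manifold of dimension $2m+1$. Put $L := \pi^* \sO(1)$.
\end{definition}

\begin{proposition}\label{p.contact}
The $L$-valued $1$-forms $Q \cdot \rd P$ on $X_0$ and $Q \cdot \rd P'$ on $X_1$ agree on $X_0 \cap X_1$. The kernel $D$ of the resulting form $\vartheta: TX \to L$ is a contact structure on $X$.
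\end{proposition}

\begin{proof}
Differentiating Euler's identity $Q \cdot \nabla G = G$ gives $Q \cdot \rd (\nabla G) = 0$. So the two forms agree by (\ref{e.glue}). In the affine chart $q_i = 1$, the form $Q \cdot \rd P$ is the Darboux form $\rd p_i + \sum_{j \neq i} q_j \, \rd p_j$, and likewise for $Q \cdot \rd P'$.
\end{proof}

\begin{definition}\label{d.line}
A {\em contact line} on $X$ is a smooth rational curve $C \subset X$ with $L \cdot C = 1$. Since a map $\BP^1 \to \BP^m$ of degree 1 is a linear embedding, the contact lines are exactly the holomorphic sections of $\pi$ over the projective lines contained in $B$.
\end{definition}

\begin{proposition}\label{p.line}
Every contact line $C \subset X$ is unbendable and subordinate to $D$, and its small deformations are contact lines.
\end{proposition}

\begin{proof}
The vertical tangent bundle of $\pi$ is trivial, because (\ref{e.glue}) is a translation on each fiber. The line $\pi(C) \subset \BP^m$ has normal bundle $\sO(1)^{\oplus (m-1)}$. Thus we have an exact sequence
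$$0 \to \sO^{\oplus (m+1)} \to N_{C/X} \to \sO(1)^{\oplus (m-1)} \to 0.$$
It splits because $H^1(\BP^1, \sO(-1)) = 0$, so $C$ is unbendable. A small deformation $C'$ of $C$ has $L \cdot C' = 1$, so it is a contact line. The restriction $\vartheta: TC' \to L|_{C'}$ is a homomorphism $\sO(2) \to \sO(1)$, hence zero.
\end{proof}

\section{Contact lines on the Heisenberg group}\label{s.Heis}

We first find the contact lines through a point of $X_0$, which proves Theorem \ref{t.main}. We then identify $X_0$ with the Heisenberg group.

\begin{notation}\label{n.gamma}
Setting $q_0 = 1$, use $(q,p,p_0)$ as coordinates on $X_0 = V \times \C$. Then $D|_{X_0}$ is the kernel of
$$\theta := \rd p_0 + q \cdot \rd p.$$
For $x = (a,b,c) \in X_0$ and $v \in \Omega$, define $\gamma_{x,v}: \C \to X_0$ by
$$\gamma_{x,v}(t) := \big( a + tv, \ \ b + t \nabla F(v), \ \ c - t\, a \cdot \nabla F(v) - t^2 F(v) \big).$$
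\end{notation}

\begin{proposition}\label{p.close}
Fix $x \in X_0$.
\begin{itemize}
\item[(i)] The map $(t,v) \mapsto \gamma_{x,v}(t)$ extends to a holomorphic map $\BP^1 \times \Omega \to X$, which embeds each $\BP^1 \times \{v\}$ as a contact line $C_{x,v}$.
\item[(ii)] Every contact line through $x$ is $C_{x,v}$ for some $v \in \Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $s = 1/t$. The point $\pi(\gamma_{x,v}(t)) = [s : v + sa]$ lies in $B_1$ for $s$ near 0. By (\ref{e.glue}), the fiber coordinates of $\gamma_{x,v}(t)$ in $X_1$ are
\begin{align*}
p_0' &= c + \frac{F(v+sa) - F(v) - s\, a \cdot \nabla F(v)}{s^2}, \\
p' &= b - \frac{\nabla F(v+sa) - \nabla F(v)}{s}.
\end{align*}
By Taylor's formula, both are holomorphic in $(s,v)$ across $s=0$. So $\gamma_{x,v}$ extends to a section of $\pi$ over the line joining $\pi(x)$ to $[0:v]$. This proves (i).

Let $C'$ be a contact line through $x$. The line $\pi(C') \subset B$ meets the hyperplane $q_0 = 0$ at a point of $B_1$, that is, at $[0:v]$ for some $v \in \Omega$. Then $C'$ and $C_{x,v}$ are sections of the principal bundle $\pi$ over the same line. Their difference is a holomorphic map $\BP^1 \to \C^{m+1}$ vanishing at $\pi(x)$, so it is zero. This proves (ii).
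\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Take any $x \in X_0$ and put $C := C_{x,e}$. By Propositions \ref{p.contact} and \ref{p.line}, $D$ is a contact structure and $C$ is unbendable and subordinate to $D$. By Propositions \ref{p.line} and \ref{p.close} (ii), the small deformations of $C$ through $x$ are the curves $C_{x,v}$ with $v$ in
$$\Omega' := \{ v \in \Omega : [C_{x,v}] \in \sK^C \}.$$
This is an open neighborhood of $e$, because the $C_{x,v}$ form a holomorphic family by Proposition \ref{p.close} (i). From the formula for $\theta$, the map $(\rd q, \rd p): D_x \to V$ is a linear isomorphism. It sends the tangent vector of $\gamma_{x,v}$ at $t=0$ to $(v, \nabla F(v))$. Hence it sends $\sC^C_x$ onto
$$\{ [v : \nabla F(v)] \ : \ v \in \Omega' \},$$
which is an open neighborhood of $[w]$ in $S$ by Lemma \ref{l.F}.
\end{proof}

\begin{definition}\label{d.Heis}
The {\em Heisenberg group} $\BH$ is $V \times \C$ with the product
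$$(u,h)(\tilde u,\tilde h) = \big(u + \tilde u, \ h + \tilde h + \tfrac{1}{2}\, \omega(u,\tilde u)\big).$$
Its contact structure $\sW$ is the kernel of the left-invariant form $\rd h - \frac{1}{2}\, \omega(u, \rd u)$. A {\em $w$-line} is a left coset of the subgroup $\{(tw,0) : t \in \C\}$. It is tangent to $\sW$.
\end{definition}

The same construction gives the following sharper statement. Theorem 4.9 of \cite{Hw22} is the version in which only a neighborhood of one $w$-line is embedded in $X$.

\begin{theorem}\label{t.precise}
For a Legendrian submanifold $S \subset \BP V$ and $w \in S^+$, there is a contact manifold $(X,D)$ containing $\BH$ as an open subset, with $D|_{\BH} = \sW$, that has the following property. Every $w$-line $\ell$ equals $C \cap \BH$ for an unbendable rational curve $C \subset X$ subordinate to $D$, and at every $x \in \ell$ the germ of $\sC^C_x$ is projectively isomorphic to the germ of $S$ at $[w]$.
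\end{theorem}

\begin{proof}
Identify $X_0$ with $\BH$ by $u = (q,p)$ and $h = p_0 + \frac{1}{2}\, q \cdot p$. Then
$$\rd h - \tfrac{1}{2}\, \omega(u, \rd u) = \rd p_0 + q \cdot \rd p = \theta,$$
so $D|_{\BH} = \sW$. Let $x$ be any point of a $w$-line $\ell$. The curves $t \mapsto x\,(tw,0)$ and $t \mapsto \gamma_{x,e}(t)$ both start at $x$, have the same $V$-component, and are annihilated by $\theta$. Hence they coincide. Thus the closure $C$ of $\ell$ in $X$ is $C_{x,e}$, and $C \cap \BH = \ell$. The proof of Theorem \ref{t.main} applies to this $C$ and this $x$, and gives the remaining assertions.
\end{proof}

\begin{thebibliography}{HKLR}

\bibitem[Co]{Co} V. Cort\'es, Special K\"ahler manifolds: a survey. Rend. Circ. Mat. Palermo (2) Suppl. {\bf 69} (2002), 11--18.

\bibitem[HKLR]{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, Hyperk\"ahler metrics and supersymmetry. Comm. Math. Phys. {\bf 108} (1987), 535--589.

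\bibitem[Hw12]{Hw12} J.-M. Hwang, Geometry of varieties of minimal rational tangents. In {\em Current developments in algebraic geometry}, MSRI Publ. {\bf 59}, Cambridge Univ. Press, 2012.

\bibitem[Hw22]{Hw22} J.-M. Hwang, Varieties of minimal rational tangents of unbendable rational curves subordinate to contact structures. J. Math. Soc. Japan {\bf 74} (2022), no. 2. Numbering as in arXiv:2101.05409.

\bibitem[Hw23]{Hw23} J.-M. Hwang, Partial compactification of metabelian Lie groups with prescribed varieties of minimal rational tangents, 2023.

\bibitem[HL]{HL} J.-M. Hwang and Q. Li, Lines on holomorphic contact manifolds and a generalization of $(2,3,5)$-distributions to higher dimensions. Nagoya Math. J. (2023).

\bibitem[HwMa]{HwMa} J.-M. Hwang and L. Manivel, Quasi-complete homogeneous contact manifold associated to a cubic form. In {\em Vector bundles and complex geometry}, Contemp. Math. {\bf 522}, Amer. Math. Soc., 2010.

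\bibitem[HM98]{HM98} J.-M. Hwang and N. Mok, Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation. Invent. Math. {\bf 131} (1998), 393--418.

\bibitem[Kw]{Kw} M. Kwon, Legendrian families of lines on nilpotent orbit closures. arXiv:2609.05003.

\bibitem[RVV]{RVV} M. Ro\v{c}ek, C. Vafa and S. Vandoren, Hypermultiplets and topological strings. J. High Energy Phys. (2006), no. 2, 062.

\end{thebibliography}

\end{document}
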